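\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hyphens]{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\dgnb{{\mathrm{dgnb}}}
\def\aut{{\mathrm{Aut}}}
\def\rk{\mathrm{rk}}
\def\stab{\mathrm{Stab}}
\def\hier#1{$#1$-CLI}

\begin{document}

\title[The extension bound for non-archimedean CLI groups]{A short proof of the extension bound for non-archimedean CLI Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 03E15, 22A05}
\keywords{CLI group, balanced rank, non-archimedean Polish group, group extension}

\begin{abstract}
Let $N$ be a proper closed normal subgroup of a non-archimedean Polish group $G$. Ding and Wang proved that if $N$ is \hier{\alpha} and $G/N$ is \hier{\beta}, then $G$ is \hier{\beta\cdot(\omega\cdot\alpha+1)}. We give a short proof of this theorem. It yields the stronger conclusion that $G$ is \hier{(\beta+(1+\beta)\cdot\alpha)}, so their bound is not optimal when $\alpha>0$.

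We also give short proofs of their two negative results. In particular, we replace their proper \hier{3} metabelian group by a simple semidirect product of two abelian groups.

Finally, we observe that the inequality behind our proof, $\rk(G)\leq\rk(G/N)\cdot\rk(N)$, holds for all topological groups.
\end{abstract}
\maketitle

\section{Introduction}

A Polish group is called {\it non-archimedean} if its open subgroups form a neighborhood basis of the identity, and {\it CLI} if its topology is induced by a complete left-invariant metric.

Several ordinal ranks have been attached to CLI groups. Malicki \cite{malicki11} characterized the CLI closed subgroups of $S_\infty$ by the well-foundedness of an orbit tree. Using a variant of this tree, Ding and Wang \cite{DW1} defined the classes of \hier{\alpha} and L-\hier{\alpha} non-archimedean Polish groups for $\alpha<\omega_1$. Allison and Panagiotopoulos \cite{AP} assigned a rank $\rk(G)$ to every topological group $G$, and called $G$ {\it $\alpha$-balanced} when $\rk(G)\leq\alpha$. They showed that a Polish group is CLI exactly when this rank is countable.

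The class of CLI Polish groups is closed under extensions (see \cite{gao98}). Allison and Panagiotopoulos \cite[Section 3]{AP} asked whether some general formula bounds $\rk(G)$ in terms of $\rk(N)$ and $\rk(G/N)$, and proposed an additive one. Ding and Wang \cite{DW2} refuted the additive formula, and established the following bound.

\begin{theorem}[{\cite[Theorem 1.4]{DW2}}]\label{DW bound}
Suppose $N\neq G$ is a closed normal subgroup of a non-archimedean Polish group $G$, and $\alpha,\beta<\omega_1$. If $N$ is \hier{\alpha} and $G/N$ is \hier{\beta}, then $G$ is \hier{\beta\cdot(\omega\cdot\alpha+1)}.
\end{theorem}

Their proof, the only one we know of, cuts each branch of an orbit tree of $G$ at a sequence of levels depending on the branch. It maps the pieces into a lexicographically ordered tree of auxiliary trees, and then checks that the maps defined on different branches agree.

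The purpose of this article is to give a simpler proof, which also gives more.

\begin{theorem}\label{main}
Suppose $N$ is a closed normal subgroup of a non-archimedean Polish group $G$, and $\alpha,\beta<\omega_1$. If $N$ is \hier{\alpha} and $G/N$ is \hier{\beta}, then
$$\rk(G)\leq\rk(G/N)\cdot\rk(N),$$
and $G$ is \hier{(\beta+(1+\beta)\cdot\alpha)}.
\end{theorem}

For $\alpha,\beta>0$, the ordinal $\beta+(1+\beta)\cdot\alpha$ is strictly smaller than $\beta\cdot(\omega\cdot\alpha+1)$. Thus the question at the end of \cite[Section 6]{DW2}, whether the latter bound is optimal, has a negative answer. When $\alpha=\beta=1$, the bound drops from $\omega+1$ to $3$.

From \cite{DW2} we keep the idea of descending alternately in the quotient and in the normal subgroup. What removes the auxiliary trees is that we carry out the descent on pairs of open subgroups $V,H$, passing through the intermediate group
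$$L=(V\cap H)(H\cap N).$$
The step from $H$ to $L$ is measured in $G/N$. Conjugation by $V$ does not change $V$, so the next step, from $L$, is measured in $N$. This gives Theorem~\ref{main} by two short inductions (Lemmas~\ref{quotient step} and~\ref{key}). We also need the fact that $G$ is \hier{\alpha} iff $\rk(G)\leq1+\alpha$. This is \cite[Theorem 1.1]{DW2}, and we reprove it in Section~3 by a single induction. No result of \cite{DW2} is used in our proofs.

The bound $3$ is attained, by the following theorem of Ding and Wang.

\begin{theorem}[{\cite[Theorem 1.3]{DW2}}]\label{metabelian}
Some proper \hier{3} non-archimedean Polish group $U$ has a closed abelian normal subgroup $N$ with $U/N$ abelian.
\end{theorem}

The group in \cite[Section 7]{DW2} consists of $4\times4$ matrices whose entries are infinite matrices and vectors, and its rank is found by a long calculation. In Section~5 we give an example for which the lower bound is read off from three explicit elements, while the upper bound comes from Theorem~\ref{main}. There we also reprove the other negative result, \cite[Theorem 1.2]{DW2}. We do not revisit the additive bounds for special semidirect products in \cite[Section 4]{DW2}.

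Finally, in Section~6 we extend the inequality of Theorem~\ref{main} to all topological groups. This supplies a general formula of the kind asked for in \cite{AP}. The proof of Theorems~\ref{DW bound} and~\ref{main} is complete at the end of Section~4.

\section{Preliminaries}

The symbol $\infty$ is regarded as larger than every ordinal. If a group acts on a set, $\stab(x)$ denotes the stabilizer of the point $x$.

We first recall the hierarchy of \cite{DW1}. For a non-archimedean Polish group $G$, let $\dgnb(G)$ be the set of sequences $\mathcal G=(G_n)$ of open subgroups $G=G_0\supseteq G_1\supseteq\cdots$ that form a neighborhood basis of $1_G$. Given such a sequence, $G$ acts by left translation on the disjoint union $X(\mathcal G)$ of the coset spaces $G/G_k$, $k\in\omega$. The {\it orbit tree} is
$$T=\{(n,G_n\cdot x):n\in\omega,\ x\in X(\mathcal G),\ G_n\cdot x\neq\{x\}\},$$
where $(n,C)<(m,D)$ means that $n<m$ and $C\supseteq D$. It is well-founded iff $G$ is CLI \cite[Corollary 3.13]{DW1}.

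As usual, a well-founded tree $S$ has rank $\rho(S)=\sup\{\rho_S(s)+1:s\in S\}$, where $\rho_S(s)=\sup\{\rho_S(t)+1:t>s\}$. An ill-founded tree has rank $\infty$. Put $\rho(\mathcal G)=\rho(T)$. For $\alpha<\omega_1$, the group $G$ is
\begin{enumerate}
\item {\it \hier{\alpha}} if $\rho(\mathcal G)\leq\omega\cdot\alpha$;
\item {\it L-\hier{\alpha}} if $\rho(\mathcal G)\leq\omega\cdot\alpha+k$ for some $k\in\omega$;
\item {\it proper \hier{\alpha}} if it is \hier{\alpha} and is not L-\hier{\beta} for any $\beta<\alpha$;
\item {\it proper L-\hier{\alpha}} if it is L-\hier{\alpha} and is not \hier{\alpha}.
\end{enumerate}
These notions do not depend on $\mathcal G$, as Theorem~\ref{comparison} will also show.

Let $h(n,x)$ be the rank of the subtree $\{t\in T:t\geq(n,G_n\cdot x)\}$, with $h(n,x)=0$ if $G_n\cdot x=\{x\}$. Then $\rho(\mathcal G)=\sup_xh(0,x)$, and
$$h(n,x)=\sup\{h(n+1,y):y\in G_n\cdot x\}+1\quad\text{if }G_n\cdot x\neq\{x\}.$$
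So $h(n,x)$ is never a limit ordinal. Applying the last formula $k$ times, we get, for every ordinal $\delta$,
\begin{equation}\label{h recursion}
h(n,x)\leq\delta+k\iff\forall y\in G_n\cdot x\ \big(h(n+k,y)\leq\delta\big).
\end{equation}

Next we recall the rank of \cite{AP}. Let $G$ be a topological group, and write $V\subseteq_1G$ when $V$ is an open neighborhood of $1_G$. For $V,U\subseteq_1G$, set $\rk(V,U)=0$ if $U\subseteq V$. Otherwise, $\rk(V,U)$ is defined recursively as the least ordinal $\gamma$ for which some $W\subseteq_1G$ satisfies
$$\forall g\in U\ \big(\rk(V,gWg^{-1})<\gamma\big),$$
and as $\infty$ if there is no such $\gamma$. We call such a $W$ a {\it witness} for $\rk(V,U)$. We write $\rk(V,U;G)$ to indicate the ambient group, and put
$$\rk(G)=\sup\{\rk(V,G)+1:V\subseteq_1G\}.$$
Note that $\rk(G)=1$ iff $G$ is trivial, provided $G$ is Hausdorff.

Two properties follow at once by induction \cite[Proposition 2.3(1),(2)]{AP}, and will be used without mention:
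\begin{enumerate}
\item $\rk(V,U)\leq\rk(V',U')$ whenever $V'\subseteq V$ and $U\subseteq U'$;
\item $\rk(gVg^{-1},gUg^{-1})=\rk(V,U)$ for all $g\in G$.
\end{enumerate}
In particular, a witness can be replaced by any smaller open neighborhood of $1_G$.

\section{Comparing the two hierarchies}

Fix a non-archimedean Polish group $G$ and $\mathcal G=(G_n)\in\dgnb(G)$. For a point $x$ of a discrete set on which $G$ acts continuously, put
$$r(n,x)=\rk(\stab(x),G_n).$$
Then $r(n,x)=0$ iff $G_n$ fixes $x$. Since $\rk(\stab(x),gG_mg^{-1})=r(m,g^{-1}\cdot x)$, the definition of $\rk$ gives, for every ordinal $\delta>0$,
\begin{equation}\label{r recursion}
r(n,x)\leq\delta\iff\exists m\geq n\ \forall y\in G_n\cdot x\ \big(r(m,y)<\delta\big).
\end{equation}
(If $r(n,x)=0$, take $m=n$.)

\begin{lemma}\label{h and r}
For all $x\in X(\mathcal G)$, $n\in\omega$ and ordinals $\alpha$,
$$h(n,x)\leq\omega\cdot\alpha\iff r(n,x)<1+\alpha.$$
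\end{lemma}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$, both sides say that $G_n$ fixes $x$. Recall that $h(n,x)$ is not a limit ordinal. Hence, for limit $\alpha$, each side holds for $\alpha$ iff it holds for some smaller ordinal. For the successor step, the same fact, \eqref{h recursion}, the induction hypothesis and \eqref{r recursion} give in turn
\begin{align*}
h(n,x)\leq\omega\cdot(\alpha+1)
&\iff\exists k\ \big(h(n,x)\leq\omega\cdot\alpha+k\big)\\
&\iff\exists m\geq n\ \forall y\in G_n\cdot x\ \big(h(m,y)\leq\omega\cdot\alpha\big)\\
&\iff\exists m\geq n\ \forall y\in G_n\cdot x\ \big(r(m,y)<1+\alpha\big)\\
&\iff r(n,x)\leq1+\alpha.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{comparison}
Let $\alpha<\omega_1$. Then
\begin{enumerate}
\item $G$ is \hier{\alpha} iff $\rk(G)\leq1+\alpha$;
\item $G$ is L-\hier{\alpha} iff there is an open subgroup $H$ such that $\rk(V,H)<1+\alpha$ for all $V\subseteq_1G$.
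\end{enumerate}
\end{theorem}

\begin{proof}
The stabilizers of the points of $X(\mathcal G)$ are open, and every $G_n$ is among them. So by \eqref{h recursion} and Lemma~\ref{h and r},
\begin{align*}
\rho(\mathcal G)\leq\omega\cdot\alpha+k
&\iff\forall x\in X(\mathcal G)\ \big(h(k,x)\leq\omega\cdot\alpha\big)\\
&\iff\forall V\subseteq_1G\ \big(\rk(V,G_k)<1+\alpha\big).
\end{align*}
Taking $k=0$ gives (1), and letting $k$ vary gives (2).
\end{proof}

\section{The upper bound}

In this section, $N$ is a closed normal subgroup of a topological group $G$, and $\pi:G\to Q=G/N$ is the quotient map, which is continuous and open. Ranks are computed in $G$ unless another group is indicated.

The first lemma describes the descent in the quotient. It plays the role of the estimate for concatenated trees in \cite[Lemma 4.2]{DW2}. In this section it will be applied only with $U=H$ a subgroup.

\begin{lemma}\label{quotient step}
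Let $V,H\subseteq_1G$ and $P\subseteq_1Q$. If $U\subseteq_1G$ is symmetric and $U^3\subseteq H$, then
$$\rk(V,U)\leq\rk(V,H\cap\pi^{-1}(P))+\rk(P,\pi(U);Q).$$
\end{lemma}

\begin{proof}
Call the two summands $\delta$ and $\eta$. We may assume that both are ordinals, and we use induction on $\eta$. If $\eta=0$, then $U\subseteq H\cap\pi^{-1}(P)$, so $\rk(V,U)\leq\delta$.

If $\eta>0$, choose a symmetric $W\subseteq_1G$ such that $W^3\subseteq U$ and $\pi(W)$ is a witness for $\rk(P,\pi(U);Q)$. For $g\in U$, the set $gWg^{-1}$ is symmetric, its cube lies in $U^3\subseteq H$, and $\rk(P,\pi(gWg^{-1});Q)<\eta$. By the induction hypothesis, $\rk(V,gWg^{-1})<\delta+\eta$. Hence $\rk(V,U)\leq\delta+\eta$.
\end{proof}

\begin{lemma}\label{key}
Suppose $G$ is non-archimedean and $\theta=\rk(Q)<\infty$. If $V,H$ are open subgroups of $G$ with $\gamma=\rk(V\cap N,H\cap N;N)<\infty$, then
$$\rk(V,H)<\theta\cdot(\gamma+1).$$
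\end{lemma}

\begin{proof}
We use induction on $\gamma$. Put $P=\pi(V\cap H)$ and
$$L=H\cap\pi^{-1}(P)=(V\cap H)(H\cap N).$$
We claim that $\rk(V,L)\leq\theta\cdot\gamma$.

If $\gamma=0$, then $H\cap N\subseteq V$, and so $L\subseteq V$. If $\gamma>0$, choose an open subgroup $W$ of $G$ such that $W\cap N$ is a witness for $\rk(V\cap N,H\cap N;N)$. Let $g\in L$, and write $g=vu$ with $v\in V$ and $u\in H\cap N$. Then
$$\gamma'=\rk(V\cap N,uWu^{-1}\cap N;N)<\gamma.$$
Since $v^{-1}Vv=V$, the induction hypothesis gives
$$\rk(V,gWg^{-1})=\rk(V,uWu^{-1})<\theta\cdot(\gamma'+1)\leq\theta\cdot\gamma.$$
This proves the claim.

Now $\rk(P,\pi(H);Q)\leq\rk(P,Q;Q)<\theta$, so Lemma~\ref{quotient step} with $U=H$ yields
\[\rk(V,H)\leq\rk(V,L)+\rk(P,\pi(H);Q)<\theta\cdot\gamma+\theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both $N$ and $Q$ are non-archimedean Polish groups. By Theorem~\ref{comparison}, $\rk(N)\leq1+\alpha$ and $\rk(Q)\leq1+\beta$. For every open subgroup $V$ of $G$, Lemma~\ref{key} with $H=G$ gives
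$$\rk(V,G)<\rk(Q)\cdot\big(\rk(V\cap N,N;N)+1\big)\leq\rk(Q)\cdot\rk(N).$$
These subgroups form a neighborhood basis of $1_G$. Therefore
$$\rk(G)\leq\rk(Q)\cdot\rk(N)\leq(1+\beta)\cdot(1+\alpha)=1+\big(\beta+(1+\beta)\cdot\alpha\big),$$
and Theorem~\ref{comparison} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DW bound}]
As $Q$ is nontrivial, $\beta>0$. If $\alpha=0$, the bounds in Theorems~\ref{DW bound} and~\ref{main} are both $\beta$. If $\alpha>0$, then $1+\beta\leq\beta\cdot2$ and $2\cdot(1+\alpha)\leq\omega\cdot\alpha$, so
\[\beta+(1+\beta)\cdot\alpha\leq(1+\beta)\cdot(1+\alpha)\leq\beta\cdot\omega\cdot\alpha<\beta\cdot(\omega\cdot\alpha+1).\qedhere\]
\end{proof}

\section{The negative results}

We begin with Theorem~\ref{metabelian}. The example combines two known ways of raising the rank. One is to let a group of automorphisms act on a countable discrete group, as in \cite[Theorem 1.2]{DW2}. The other is the wreath product with $\Z$, as used in \cite{AP21,AP}. We let the automorphisms act diagonally on the base of the wreath product, which keeps the quotient abelian.

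\begin{proof}[Proof of Theorem~\ref{metabelian}]
Let $\Gamma=\bigoplus_{l\in\omega}\Z e_l$ with the discrete topology, and let $I=\omega\times\Z$. Consider the abelian Polish groups
$$N=\Gamma^I,\qquad Q=\Z^\omega\times\{\pm1\}^\omega.$$
An element $q=(k,\varepsilon)$ of $Q$ acts on $I$, on $\Gamma$ and on $N$ by
$$q\cdot(j,i)=(j,i+k_j),\qquad q\cdot e_l=\varepsilon_le_l,\qquad(q\cdot f)(p)=q\cdot f(q^{-1}\cdot p).$$
These actions are continuous, and the last two are by automorphisms. So $U=Q\ltimes N$, with the product topology and the multiplication $(q,f)(q',f')=(qq',f+q\cdot f')$, is a Polish group. The subgroup $N$ is closed and normal, and $U/N\cong Q$. The open subgroups
$$U_n=\{(k,\varepsilon,f):k_j=0,\ \varepsilon_j=1\text{ and }f(j,i)=0\text{ whenever }j,|i|<n\}$$
form a sequence in $\dgnb(U)$.

An abelian group has rank at most $2$, because conjugation in it is trivial. So $N$ and $U/N$ are \hier{1}, and $U$ is \hier{3} by Theorem~\ref{main}.

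For the lower bound, let $U$ act continuously on the discrete set $I\times\Gamma$ by
$$(q,f)\cdot(p,a)=\big(q\cdot p,\ q\cdot a+f(q\cdot p)\big),$$
and define $r$ from $(U_n)$ as in Section~3. For $n\leq m\leq l$, put
$$x_n=((n,0),0),\qquad y_{nm}=((n,m),0),\qquad z_{nml}=((n,m),e_l).$$
\begin{enumerate}
\item Changing the sign of $e_l$ is an element of $U_l$ that moves $z_{nml}$. So $r(l,z_{nml})\geq1$.
\item The element of $N$ with value $e_l$ at $(n,m)$, and $0$ elsewhere, lies in $U_m$ and sends $y_{nm}$ to $z_{nml}$. As $l\geq m$ is arbitrary, \eqref{r recursion} gives $r(m,y_{nm})\geq2$.
\item Shifting $\{n\}\times\Z$ by $m$ is an element of $U_n$ that sends $x_n$ to $y_{nm}$. As $m\geq n$ is arbitrary, \eqref{r recursion} gives $r(n,x_n)\geq3$.
\end{enumerate}
Every open subgroup of $U$ contains some $U_n$. By Theorem~\ref{comparison}(2), $U$ is not L-\hier{2}. Hence it is proper \hier{3}.
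\end{proof}

Thus $\rk(U)=4=\rk(U/N)\cdot\rk(N)$, whereas the additive formula proposed in \cite{AP} would give $\rk(U)\leq3$.

We turn to the other negative result. Here $\aut(\Gamma)$ carries the topology of pointwise convergence.

\begin{proposition}[{\cite[Theorem 1.2]{DW2}}]
Suppose $\Gamma$ is a countably infinite discrete group and $G$ is a proper \hier{\alpha} closed subgroup of $\aut(\Gamma)$. Then $A=G\ltimes\Gamma$ is proper L-\hier{\alpha}.
\end{proposition}

\begin{proof}
We identify $G$ with the open subgroup $G\times\{1_\Gamma\}$ of $A$. Witnesses can be shrunk into $G$, so ranks of pairs of neighborhoods contained in $G$ are the same in $A$ as in $G$. By Theorem~\ref{comparison}, $A$ is L-\hier{\alpha}.

For open subgroups $V,V',H$ of $A$, we have
\begin{equation}\label{intersection}
\rk(V\cap V',H)\leq\max\{\rk(V,H),\rk(V',H)\}
\end{equation}
(cf.\ \cite[Proposition 2.3(3)]{AP}). This follows by induction on the maximum $\gamma$. The case $\gamma=0$ is clear. If $\gamma>0$, any small enough open subgroup $W$ of $H$ satisfies $\rk(V,gWg^{-1})<\gamma$ and $\rk(V',gWg^{-1})<\gamma$ for all $g\in H$, and the induction hypothesis applies to $gWg^{-1}$.

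Suppose $A$ is \hier{\alpha}. Since $G\neq A$, we have $\rk(G,A)=1+\beta$ for some $\beta<\alpha$. Let an open subgroup $W$ of $G$ be a witness for this rank. The action $(g,a)\cdot c=a\,g(c)$ of $A$ on $\Gamma$ is transitive, with $\stab(1_\Gamma)=G$. Hence $\rk(\stab(c),W)<1+\beta$ for every $c\in\Gamma$. Finite intersections of these stabilizers form a neighborhood basis of $1_A$. By \eqref{intersection}, $\rk(V,W)<1+\beta$ for all $V\subseteq_1G$. So $G$ is L-\hier{\beta} by Theorem~\ref{comparison}(2), a contradiction.
\end{proof}

\section{Extensions of topological groups}

The proof of Lemma~\ref{key} uses that $V$ is invariant under conjugation by its own elements. In the absence of open subgroups, a small margin around $V$ serves the same purpose.

\begin{theorem}
If $N$ is a closed normal subgroup of a topological group $G$, and $\rk(N),\rk(G/N)<\infty$, then $\rk(G)\leq\rk(G/N)\cdot\rk(N)$.
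\end{theorem}

\begin{proof}
Let $\pi$ and $Q$ be as in Section~4, and put $\theta=\rk(Q)$. We show that for all $V,O,U\subseteq_1G$ with $U$ symmetric,
\begin{equation}\label{general}
\rk(OVO,U)<\theta\cdot(\gamma+1),\quad\text{where }\gamma=\rk(V\cap N,U^4\cap N;N).
\end{equation}
The theorem follows on taking $U=G$ and $O=V$, since the sets $V^3$ form a neighborhood basis of $1_G$.

We use induction on $\gamma$. Choose a symmetric $S\subseteq_1G$ with $S\subseteq U$ and $S^2\subseteq O$, and put $L=U^3\cap SN$. Every $g\in L$ can be written as $su$ with $s\in S$ and $u\in U^4\cap N$. By Lemma~\ref{quotient step} with $H=U^3$ and $P=\pi(S)$, it suffices to show that $\rk(OVO,L)\leq\theta\cdot\gamma$.

If $\gamma=0$, then $L\subseteq SV\subseteq OVO$. If $\gamma>0$, choose a symmetric $W\subseteq_1G$ such that $W^4\cap N$ is a witness for $\rk(V\cap N,U^4\cap N;N)$. For $g=su\in L$ as above, we have $s(SVS)s^{-1}\subseteq OVO$ and
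$$\rk\big(V\cap N,(uWu^{-1})^4\cap N;N\big)<\gamma.$$
The induction hypothesis, with $S$ and $uWu^{-1}$ in place of $O$ and $U$, gives
$$\rk(OVO,gWg^{-1})\leq\rk(SVS,uWu^{-1})<\theta\cdot\gamma.$$
Hence $\rk(OVO,L)\leq\theta\cdot\gamma$, which proves \eqref{general}.
\end{proof}

Theorem~\ref{metabelian} shows that the bound in Theorem~\ref{main} is optimal for $\alpha=\beta=1$. We have not determined whether it is optimal in general.

\begin{question}
For which $0<\alpha,\beta<\omega_1$ is there a non-archimedean Polish group $G$ with a closed normal subgroup $N$ such that $N$ is \hier{\alpha}, $G/N$ is \hier{\beta}, and $\rk(G)=(1+\beta)\cdot(1+\alpha)$?
\end{question}

\end{document}
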